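\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\R^d}
\newcommand{\rdd}{\R^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Fur}{\mathcal{F}}

\begin{document}

\title[Smoothing effect of the Born--Jordan distribution]{On the smoothing effect of the Born--Jordan distribution: a proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Born--Jordan distribution of a signal shows weaker interferences than its Wigner distribution. Cordero, de Gosson and Nicola made this precise: in the Fourier--Lebesgue scale, it gains two derivatives in every direction $(\zeta_1,\zeta_2)$ with $\zeta_1\cdot\zeta_2\neq0$. Their proof combines the theory of Wiener amalgam spaces with a microlocal elliptic regularity theorem. We prove their theorem, in full generality, without either tool. The localized Fourier transform of the Born--Jordan distribution is an oscillatory integral over an interval, and it suffices to integrate by parts twice. The only result needed from time-frequency analysis is the inversion formula for the short-time Fourier transform.
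\end{abstract}

\maketitle

\section{Introduction}
A classical way to display a signal $f\in\cS'(\rd)$ in time and frequency at once is its Wigner distribution
\[
Wf(x,\omega)=\int_{\rd} f\big(x+\tfrac{y}{2}\big)\overline{f\big(x-\tfrac{y}{2}\big)}e^{-2\pi i y\omega}\,dy,
\]
understood as an element of $\cS'(\rdd)$. Each pair of components of $f$ contributes an oscillating cross term to $Wf$, and one tries to filter these terms out. The Born--Jordan distribution $Qf$ \cite{cohen} is the result of one such filter:
\begin{equation}\label{bj}
\widehat{Qf}=\Theta\,\widehat{Wf},
\end{equation}
where, for $\zeta=(\zeta_1,\zeta_2)\in\rd\times\rd$ and with $\zeta_1\zeta_2=\zeta_1\cdot\zeta_2$,
\begin{equation}\label{kernel}
\Theta(\zeta)=\frac{\sin(\pi\zeta_1\zeta_2)}{\pi\zeta_1\zeta_2}=\int_{-1/2}^{1/2}e^{-2\pi i t\zeta_1\zeta_2}\,dt .
\end{equation}
For $d=1$ the filter damps the cross terms of components that differ both in time and in frequency, but not those of components aligned horizontally or vertically. This was analysed on model signals in \cite{bdo}, and for arbitrary signals by Cordero, de Gosson and Nicola \cite{cgn}. The purpose of this note is to give a simpler proof of the main theorem of \cite{cgn}.

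\subsection{Description of the results}
The four statements in this subsection are all due to \cite{cgn}, and they carry the same numbers there. They involve Feichtinger's modulation spaces $M^{p,q}$, which are defined in Section 2. The first says that no regularity is lost in passing from $Wf$ to $Qf$.

\begin{theorem}\label{bounded}
Let $1\leq p,q\leq\infty$ and $f\in\cS'(\rd)$. If $Wf$ belongs to $M^{p,q}(\rdd)$, so does $Qf$.
\end{theorem}

The gain of regularity is expressed through the Fourier--Lebesgue wave-front set \cite{ptt}. Let $F\in\cS'(\rdd)$, $z^0\in\rdd$ and $\zeta^0\in\rdd\setminus\{0\}$, and put $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. One writes $(z^0,\zeta^0)\notin WF_{\Fur L^q_s}(F)$ when
\begin{equation}\label{wf}
\|\langle\zeta\rangle^s\,\Fur[\varphi F](\zeta)\|_{L^q(\Gamma)}<\infty
\end{equation}
for some $\varphi\in C_c^\infty(\rdd)$ with $\varphi(z^0)\neq0$ and some open cone $\Gamma\subset\rdd\setminus\{0\}$ containing $\zeta^0$. Here is the main theorem.

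\begin{theorem}\label{main}
Let $1\leq q\leq\infty$, and let $f\in\cS'(\rd)$ satisfy $Wf\in M^{\infty,q}(\rdd)$. Then
\[
(z^0,\zeta^0)\notin WF_{\Fur L^q_2}(Qf)
\]
for every $z^0\in\rdd$ and every $\zeta^0=(\zeta_1^0,\zeta_2^0)\in\rdd$ with $\zeta_1^0\cdot\zeta_2^0\neq0$.
\end{theorem}

Since $\Fur L^2_2$ is the Sobolev space $H^2$, the case of finite energy reads as follows.

\begin{corollary}\label{cor}
If $f\in L^2(\rd)$, then $(z^0,\zeta^0)\notin WF_{H^2}(Qf)$ whenever $\zeta_1^0\cdot\zeta_2^0\neq0$.
\end{corollary}

On the other hand, the exponent $q$ in Theorem \ref{bounded} cannot be improved, in the following sense.

\begin{theorem}\label{negative}
Let $1\leq p,q_1,q_2\leq\infty$. An estimate
\begin{equation}\label{test}
\|Qf\|_{M^{p,q_1}}\leq C\|Wf\|_{M^{p,q_2}},\qquad f\in\cS(\rd),
\end{equation}
is possible only if $q_1\geq q_2$.
\end{theorem}

\subsection{Comparison with earlier work}
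The proof of Theorem \ref{main} in \cite{cgn} has three stages. A Gaussian computation places the chirp $e^{2\pi i\zeta_1\zeta_2}$ in the Wiener amalgam space $W(\Fur L^1,L^\infty)$. The dilation and product theorems for amalgam spaces then give $\nabla_x\cdot\nabla_\omega Qf\in M^{\infty,q}$. Finally, the two derivatives are recovered from the microlocal elliptic regularity theorem of Pilipovi\'c, Teofanov and Toft (\cite[Proposition 2.4]{cgn}; see \cite{ptt}). The later treatments known to us \cite{cgdn1,cgdn2}, which also cover the powers of $\Theta$, follow the same route.

We use none of these three stages. Instead we write
\[
\Fur[\varphi\, Qf](\zeta)=\int_{-1/2}^{1/2}e^{2\pi i t\zeta_1\zeta_2}a(t)\,dt
\]
and observe that each derivative of the amplitude $a$ costs only a factor $\langle\zeta\rangle$, whereas the frequency $\zeta_1\zeta_2$ has size $|\zeta|^2$ in the directions of interest. After two integrations by parts, both the boundary terms and the remaining integral have gained a factor $\langle\zeta\rangle^{-2}$. This is the whole proof. It yields a global inequality (Theorem \ref{global}) that contains both Theorem \ref{bounded} and Theorem \ref{main}.

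The ingredients are known. Formula \eqref{kernel} expresses $Qf$ as an average of $\tau$-Wigner distributions, as in Boggiatto, De Donno and Oliaro \cite{bdo}. It is also used, together with the triangle inequality, in \cite[Proposition 3.5]{cgn}. Lemma \ref{window} is the usual change-of-window argument \cite[Lemma 11.3.3]{gro}. The case $k=0$ of \eqref{derivatives} is the familiar fact that a chirp multiplier shears the short-time Fourier transform and changes its window. For this see \cite[Section 14.5]{gro} and, for the free Schr\"odinger equation, Kato, Kobayashi and Ito \cite{kki}. Our contribution is to apply the classical non-stationary phase argument in the averaging parameter $t$, which makes the microlocal theory unnecessary.

\medskip
Section 2 fixes the notation and contains the lemma on windows. The oscillatory integral is derived in Section 3 and estimated in Section 4, where the proof of Theorem \ref{main} ends. Section 5 is independent of that proof and gives a short argument for Theorem \ref{negative}.

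\section{Preliminaries}
\subsection{Notation}
Scalar products of vectors are written by juxtaposition. The pairing $\langle\cdot,\cdot\rangle$ of $\cS'$ with $\cS$ extends the inner product of $L^2$ and is conjugate-linear on the right. A subset of $\cS$ is \emph{bounded} if each Schwartz seminorm is bounded on it. We set
\[
\Fur F(\zeta)=\widehat F(\zeta)=\int_{\rdd} e^{-2\pi i z\zeta}F(z)\,dz,
\]
and $T_zF(y)=F(y-z)$, $M_\zeta F(y)=e^{2\pi i y\zeta}F(y)$.

By \eqref{kernel}, $\Theta$ is real and smooth, and each of its derivatives grows at most polynomially. Hence \eqref{bj} defines $Qf\in\cS'(\rdd)$ for every $f\in\cS'(\rd)$. In \cite{cgn} the symplectic Fourier transform $\widehat F(\zeta_2,-\zeta_1)$ is used in place of $\widehat F(\zeta)$. This gives the same $Qf$, because $\Theta(\zeta_2,-\zeta_1)=\Theta(\zeta)$.

\subsection{Short-time Fourier transform and modulation spaces \cite{fei,gro}}
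The short-time Fourier transform of $F\in\cS'(\rdd)$ with window $\gamma\in\cS(\rdd)$ is the continuous function of at most polynomial growth
\begin{equation}\label{stft}
V_\gamma F(z,\zeta)=\langle F,M_\zeta T_z\gamma\rangle=\langle\widehat F(\zeta+\cdot),M_{-z}\widehat\gamma\rangle,\qquad z,\zeta\in\rdd.
\end{equation}
The second equality is Parseval's formula.

Fix once and for all $g\in\cS(\rdd)$ with $\|g\|_{L^2}=1$. For $1\leq p,q\leq\infty$, we have $F\in M^{p,q}(\rdd)$ when
\[
\|F\|_{M^{p,q}}=\big\|\,\|V_gF(z,\zeta)\|_{L^p_z}\big\|_{L^q_\zeta}<\infty.
\]
The map $\gamma\mapsto V_g\gamma$ is continuous from $\cS(\rdd)$ to $\cS(\R^{4d})$, since $V_g\gamma$ is the Fourier transform in $y$ of $\gamma(y)\overline{g(y-z)}$. The inversion formula \cite[Corollary 11.2.7]{gro} states that
\begin{equation}\label{inversion}
\langle F,\gamma\rangle=\iint V_gF(w,\xi)\,\overline{V_g\gamma(w,\xi)}\,dw\,d\xi
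\end{equation}
for all $F\in\cS'(\rdd)$ and $\gamma\in\cS(\rdd)$. It lets us control many windows by one majorant.

\begin{lemma}\label{window}
Let $F\in M^{p,q}(\rdd)$ and let $\cB\subset\cS(\rdd)$ be bounded. There is $H\in L^q(\rdd)$, with $\|H\|_{L^q}\leq C_{\cB}\|F\|_{M^{p,q}}$, such that
\[
\|V_\gamma F(\cdot,\zeta)\|_{L^p}\leq H(\zeta)\qquad\text{for all }\gamma\in\cB,\ \zeta\in\rdd.
\]
\end{lemma}

\begin{proof}
The functions $V_g\gamma$, $\gamma\in\cB$, form a bounded subset of $\cS(\R^{4d})$. So they are all dominated by one integrable function $K(w,\xi)=C\langle(w,\xi)\rangle^{-4d-1}$. Apply \eqref{inversion} to $M_\zeta T_z\gamma$. Since $|V_g(M_\zeta T_z\gamma)(z+w,\zeta+\xi)|=|V_g\gamma(w,\xi)|$, we get
\[
|V_\gamma F(z,\zeta)|\leq\iint|V_gF(z+w,\zeta+\xi)|\,K(w,\xi)\,dw\,d\xi .
\]
By Minkowski's inequality, first in $z$ and then in $\zeta$, the function
\[
H(\zeta)=\iint\|V_gF(\cdot,\zeta+\xi)\|_{L^p}\,K(w,\xi)\,dw\,d\xi
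\]
has the required properties, with $C_\cB=\|K\|_{L^1}$.
\end{proof}

\section{Time-frequency analysis of the Born--Jordan distribution}
We now insert \eqref{kernel} into the short-time Fourier transform of $Qf$.

\begin{proposition}\label{oscillatory}
Let $f\in\cS'(\rd)$ with $Wf\in M^{p,q}(\rdd)$, and let $\varphi\in\cS(\rdd)$. Then
\begin{equation}\label{integral}
V_\varphi Qf(z,\zeta)=\int_{-1/2}^{1/2}e^{2\pi i t\zeta_1\zeta_2}a(t,z,\zeta)\,dt,
\end{equation}
where $a$ is smooth in $(t,z)$ and satisfies
\begin{equation}\label{amplitude}
\|\partial_t^ka(t,\cdot,\zeta)\|_{L^p}\leq(2\pi\langle\zeta\rangle)^kH(\zeta),\qquad k=0,1,2,\ |t|\leq\tfrac12,\ \zeta\in\rdd,
\end{equation}
for a function $H$ with $\|H\|_{L^q}\leq C_\varphi\|Wf\|_{M^{p,q}}$.
\end{proposition}

\begin{proof}
Put $F=Wf$ and $\tilde\zeta=(\zeta_2,\zeta_1)$. For $\eta=(\eta_1,\eta_2)\in\rdd$ we have
\[
(\zeta_1+\eta_1)(\zeta_2+\eta_2)=\zeta_1\zeta_2+r_\zeta(\eta),\qquad r_\zeta(\eta)=\tilde\zeta\eta+\eta_1\eta_2 .
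\]
By \eqref{bj} and \eqref{stft}, $V_\varphi Qf(z,\zeta)=\langle\widehat F(\zeta+\cdot),\Theta(\zeta+\cdot)M_{-z}\widehat\varphi\rangle$. Thus \eqref{kernel} gives \eqref{integral} with
\[
a(t,z,\zeta)=\langle\widehat F(\zeta+\cdot),e^{-2\pi i t r_\zeta}M_{-z}\widehat\varphi\rangle .
\]
The test function here is a smooth $\cS$-valued function of $(t,z)$, so integration and differentiation in $t$ commute with the pairing. Differentiating, and using \eqref{stft} again, we find
\begin{equation}\label{derivatives}
\partial_t^ka(t,z,\zeta)=(2\pi i\langle\zeta\rangle)^k\,V_\gamma F(z+t\tilde\zeta,\zeta),
\end{equation}
where the window $\gamma=\gamma_{k,t,\zeta}$ is defined by
\[
\widehat\gamma(\eta)=\Big(\frac{r_\zeta(\eta)}{\langle\zeta\rangle}\Big)^ke^{-2\pi i t\eta_1\eta_2}\,\widehat\varphi(\eta).
\]
Now $r_\zeta/\langle\zeta\rangle$ is a quadratic polynomial in $\eta$ whose coefficients have modulus at most $1$. Hence each derivative of the factor multiplying $\widehat\varphi$ is bounded by a polynomial in $|\eta|$, uniformly in $k\leq2$, $|t|\leq1/2$ and $\zeta\in\rdd$. By the Leibniz rule the functions $\widehat\gamma$, and therefore the windows $\gamma$, form a bounded subset of $\cS(\rdd)$, which depends only on $\varphi$. Lemma \ref{window} and the translation invariance of the $L^p$ norm turn \eqref{derivatives} into \eqref{amplitude}.
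\end{proof}

\section{The smoothing effect (proof of Theorem \ref{main})}
The following estimate holds in all directions. Its weight is at least $1$, so the choice $\varphi=g$ gives Theorem \ref{bounded}.

\begin{theorem}\label{global}
Let $1\leq p,q\leq\infty$, let $f\in\cS'(\rd)$ with $Wf\in M^{p,q}(\rdd)$, and let $\varphi\in\cS(\rdd)$. With $H\in L^q(\rdd)$ as in Proposition \ref{oscillatory},
\begin{equation}\label{estimate}
\Big(1+\frac{(\zeta_1\zeta_2)^2}{\langle\zeta\rangle^2}\Big)\|V_\varphi Qf(\cdot,\zeta)\|_{L^p}\leq3H(\zeta),\qquad\zeta\in\rdd.
\end{equation}
\end{theorem}

\begin{proof}
From \eqref{integral} and \eqref{amplitude} with $k=0$ we get $\|V_\varphi Qf(\cdot,\zeta)\|_{L^p}\leq H(\zeta)$. Next, put $\mu=2\pi i\zeta_1\zeta_2$ and integrate by parts twice in \eqref{integral}:
\[
\mu^2\,V_\varphi Qf=\Big[e^{\mu t}(\mu a-\partial_ta)\Big]_{t=-1/2}^{t=1/2}+\int_{-1/2}^{1/2}e^{\mu t}\,\partial_t^2a\,dt .
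\]
Take $L^p$ norms in $z$, use \eqref{amplitude} and divide by $4\pi^2$. This gives
\[
(\zeta_1\zeta_2)^2\|V_\varphi Qf(\cdot,\zeta)\|_{L^p}\leq\Big(\frac{|\zeta_1\zeta_2|}{\pi}+\frac{\langle\zeta\rangle}{\pi}+\langle\zeta\rangle^2\Big)H(\zeta)\leq2\langle\zeta\rangle^2H(\zeta).
\]
The two bounds together prove \eqref{estimate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any real $\varphi\in C_c^\infty(\rdd)$ with $\varphi(z^0)\neq0$, and $\varepsilon\in(0,1)$ so small that the open cone
\[
\Gamma=\{\zeta\in\rdd:\ |\zeta_1\zeta_2|>\varepsilon|\zeta|^2\}
\]
contains $\zeta^0$. On $\Gamma$ we have
\[
1+\frac{(\zeta_1\zeta_2)^2}{\langle\zeta\rangle^2}\geq\frac{1+\varepsilon^2|\zeta|^4}{\langle\zeta\rangle^2}\geq\frac{\varepsilon^2}{2}\langle\zeta\rangle^2 .
\]
Moreover $\Fur[\varphi\,Qf](\zeta)=V_\varphi Qf(0,\zeta)$, and $V_\varphi Qf$ is continuous. So \eqref{estimate} with $p=\infty$ gives
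\[
\langle\zeta\rangle^2\,|\Fur[\varphi\,Qf](\zeta)|\leq6\varepsilon^{-2}H(\zeta),\qquad\zeta\in\Gamma .
\]
Since $H\in L^q$, condition \eqref{wf} holds for $F=Qf$ and $s=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Plancherel's theorem, $F=Wf$ is in $L^2(\rdd)$. By \eqref{stft},
\[
\sup_z|V_gF(z,\zeta)|\leq\int|\widehat F(\zeta+\eta)|\,|\widehat g(\eta)|\,d\eta,
\]
and the right-hand side is in $L^2$ by Minkowski's inequality. Thus $Wf\in M^{\infty,2}(\rdd)$, which is the hypothesis of Theorem \ref{main} for $q=2$.
\end{proof}

\section{No global gain (proof of Theorem \ref{negative})}
As in \cite{cgn}, we insert dilated signals into \eqref{test}. The argument becomes short because $W$ and $Q$ transform in the same way under dilations, so that one computation serves for both. For $\lambda>0$ write $G_\lambda(x,\omega)=G(\lambda x,\omega/\lambda)$.

\begin{lemma}\label{scaling}
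If $G\in\cS(\rdd)\setminus\{0\}$, then $\lambda^{d(1-1/p-1/q)}\|G_\lambda\|_{M^{p,q}}$ has a finite positive limit as $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
For $s\in\R$ and $z=(x,\omega)$ let
\[
\Phi_s(z,\zeta)=\iint G(u,\omega+sv)\,\overline{g(su-x,v)}\,e^{-2\pi i(u\zeta_1+v\zeta_2)}\,du\,dv .
\]
The substitution $y=(u/\lambda,\lambda\omega+v)$ in the integral defining $V_gG_\lambda$ shows that
\[
\big|V_gG_\lambda\big((x,\lambda\omega),(\lambda\zeta_1,\zeta_2)\big)\big|=\lambda^{-d}|\Phi_{1/\lambda}(z,\zeta)|.
\]
Therefore
\[
\lambda^{d(1-1/p-1/q)}\|G_\lambda\|_{M^{p,q}}=\big\|\,\|\Phi_{1/\lambda}(z,\zeta)\|_{L^p_z}\big\|_{L^q_\zeta}.
\]
The linear map $(x,\omega,u,v)\mapsto(u,\omega+sv,su-x,v)$ is invertible for every $s$, including $s=0$, and is continuous in $s$. The function $\Phi_s$ is a partial Fourier transform of $G\otimes\overline g$ composed with this map. Hence $\Phi_s\to\Phi_0\neq0$ in $\cS(\R^{4d})$ as $s\to0$, and the lemma follows.
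\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Fix $f\in\cS(\rd)\setminus\{0\}$. Then $Wf$ and $Qf$ are Schwartz functions, and they are nonzero because $\widehat{Qf}(0)=\widehat{Wf}(0)=\|f\|_{L^2}^2$. For $f^\lambda(x)=\lambda^{d/2}f(\lambda x)$, a change of variables gives $Wf^\lambda=(Wf)_\lambda$. Since $\Theta(\zeta_1/\lambda,\lambda\zeta_2)=\Theta(\zeta)$, also $Qf^\lambda=(Qf)_\lambda$. By Lemma \ref{scaling}, the estimate \eqref{test} for $f^\lambda$ implies that $\lambda^{d/q_1-d/q_2}$ stays bounded as $\lambda\to+\infty$. Hence $q_1\geq q_2$.
\end{proof}

\end{document}
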